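\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\Eo}{E_{\mathrm{out}}}
\newcommand{\Ei}{E_{\mathrm{in}}}

\begin{document}

\title[Ionization threshold and periodic orbit bifurcations]{Ionization threshold and periodic orbit bifurcations: Exact results for the bichromatically driven hydrogen atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical one-dimensional hydrogen atom in a mode locked microwave field. We prove that the state $n$ ionizes with positive probability whenever $fn^4\geq 2^{10}/(3\pi)^4$, where $f$ is the largest field pulling the electron away from the nucleus. This bound has no error term, and it holds for every frequency, mode locking, phase lag and switch-on. Its constant cannot be lowered, since it is the exact threshold in the low frequency limit. In that limit we also prove that period doubling implies ionization. For fields that are even about their peak, we show that the bifurcations do occur and that they converge to the ionization border. For two modes, the bound gives a closed formula for a window of ionizing phases. For one of the 3:1 fields previously analyzed through residues, it shows that ionization starts before the bifurcation.
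\end{abstract}

\section{INTRODUCTION}
\label{sec1}

Microwave ionization of excited hydrogen~\cite{Bayfield} has long served as a test of classical chaos in atomic physics. The accepted picture is that the field destroys the invariant tori which confine the electron, after which the electron wanders to the continuum~\cite{Meerson,Casati,Koch}. A second frequency adds an amplitude and a phase with which the loss of these tori can be controlled~\cite{Howard,Sirko,KZS}. The standard model is, in atomic units and for $x>0$,
\begin{equation}
\label{H}
H=\frac{p^2}{2}-\frac1x+xF(t),\qquad F(t)=F_h\sin(h\omega t)+F_l\sin(l\omega t+\phi),
\end{equation}
with coprime integers $h>l$. The basic question is which parameters $(F_h,F_l,\phi)$ ionize a given state.

Huang, Chandre and Uzer~\cite{HCU1,HCU2} answered it by following short periodic orbits numerically. They found that the surface on which Greene's residue~\cite{Greene} reaches the period doubling value $R=1$ lies close to the measured thresholds, and they fitted ionization curves with a formula built from residues. Other predictions rest on approximations. The Kepler map~\cite{Casati,Gontis,Kaulakys} treats the field to first order. The maximum field rule~\cite{Sirko} regards the field as static, and the static threshold and its role at low frequency are well known~\cite{Banks,Richards}. On the mathematical side, Ortega~\cite{Ortega} showed that successive collisions define a twist map, and Zhao obtained invariant tori~\cite{Zhao1} and periodic orbits~\cite{Zhao2} close to the nucleus. To our knowledge, neither an ionization threshold for Hamiltonian~(\ref{H}) nor its link with bifurcations has been proved.

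Our aim is to prove both. Let $f=\max_t[-F(t)]$. The main result (Theorem~\ref{th1}) is that the state $n$ ionizes with positive probability as soon as
\begin{equation}
\label{main}
fn^4\geq c_0=\frac{2^{10}}{(3\pi)^4}\approx 0.1298 .
\end{equation}
The number $c_0$ is the familiar static threshold. What is new is that it bounds the threshold for \emph{every} waveform and frequency, including fields that reverse many times during one Kepler period. We then show that $c_0$ is optimal (Theorem~\ref{th2}), and that at low frequency it is also where the period doublings take place (Theorem~\ref{th3}). The overall strategy is that of converse KAM theory~\cite{Mather,MP}. The new ingredient is a comparison principle (Lemma~\ref{lem1}) which controls the twist map at a peak of the field without any expansion.

In Sec.~\ref{sec2} we set up the collision map and define the ionization border. Section~\ref{sec3} proves the threshold, and Sec.~\ref{sec4} relates it to residues. In Sec.~\ref{sec5} we apply the results to the 3:1 and 3:2 mode lockings. Section~\ref{sec6} treats general mode lockings and returns to the maximum field rule.

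\section{Twist analysis of collision orbits}
\label{sec2}

We rescale to $\omega=1$. The state $n$ then has action $J=\omega^{1/3}n$, the scaled frequency is $J^3$, and Eq.~(\ref{main}) reads $fJ^4\geq c_0$. In Secs.~\ref{sec2}--\ref{sec4}, $F$ may be any nonzero real-analytic $2\pi$-periodic function with zero mean. We write $g=-F$, so that $\ddot x=-x^{-2}+g(t)$. A time $\tau_0$ with $g(\tau_0)=f$ is called a \emph{peak}.

In the static field $g=f$ there is a saddle at $x=b=f^{-1/2}$, with energy $E_s=-2\sqrt f$. Its separatrix encloses the region
$$
{\mathcal L}=\left\{0<x<b,\ |p|<\sqrt{2/x}\,(1-x/b)\right\}.
$$
The area of $\mathcal L$ is $\frac83\sqrt{2b}=2\pi J_s$, where $fJ_s^4=c_0$.

\subsection{Collision map}
\label{sec2A}

We continue the motion through $x=0$ by the Levi-Civita substitution $x=u^2$, $p=w/(2u)$, $dt=u^2ds$, as in Ref.~\cite{Zhao1}. With $E$ the value of $H$, it gives
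\begin{equation}
\label{LC}
\frac{du}{ds}=\frac w4,\quad \frac{dw}{ds}=2Eu-4u^3F,\quad \frac{dt}{ds}=u^2,\quad \frac{dE}{ds}=u^4\dot F ,
\end{equation}
on the surface $w^2/8=1+Eu^2-u^4F$. A collision is a transverse crossing of $u=0$, and is labelled by its time and energy $(\tau,E)$. The motion exists for all times~\cite{Ortega}. The states at a fixed time, collisions included, form a cylinder on which the flow is continuous and preserves area. The lower end of this cylinder consists of deeply bound states. Over a bounded time these remain deeply bound, because $\dot H=x\dot F$ and $x=O(1/|H|)$.

We call a maximal collision-free piece of trajectory a \emph{flight}. A trajectory \emph{ionizes} if it has a last flight on which $x(t)/t$ tends to a positive limit. Three elementary properties will be used.

\medskip\noindent
(a) \emph{Comparison.} The difference $\xi=x_1-x_2$ of two flights obeys $\ddot\xi=(x_1+x_2)\xi/(x_1x_2)^2$. Once $\xi\geq0$ and $\dot\xi>0$, it is therefore convex and increasing for as long as the second flight lasts.

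\medskip\noindent
(b) \emph{Escape.} Let $\beta$ be periodic with $\ddot\beta=F$, and let $\beta_-<\beta_+$ be its extreme values. The Kramers--Henneberger coordinate $y=x+\beta$ satisfies $\ddot y=-(y-\beta)^{-2}$. We compare this force with those of fixed nuclei at $\beta_-$ and $\beta_+$. If
\begin{equation}
\label{bound}
\dot y^2<2/(y-\beta_-)
\end{equation}
at some time, the flight is finite in both time directions. If
\begin{equation}
\label{free}
y>\beta_+\quad\mbox{and}\quad \dot y>\sqrt{2/(y-\beta_+)},
\end{equation}
the trajectory ionizes. Every ionizing trajectory eventually satisfies (\ref{free}), so ionization is an open condition. A flight which never ends has $\dot y\geq0$, because $y$ is concave and bounded below. By (a), raising the velocity of such a flight makes it ionize.

\medskip\noindent
(c) \emph{Twist}~\cite{Ortega}. Let $\Phi^{\pm1}(\tau,E)=(\tau^\pm,E^\pm)$ be the next and the previous collision. These maps are analytic where they are defined. Along a flight, $\eta=\partial x/\partial E$ solves $\ddot\eta=2\eta/x^3$ and starts as a positive multiple of $(t-\tau)^{4/3}$. It is thus positive and increasing. At the end of the flight, Eq.~(\ref{LC}) gives $\eta=-\dot x\,\partial_E\tau^++o(1)$. Together with time reversal, this yields
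\begin{equation}
\label{twist}
\partial_E\tau^+>0,\qquad \partial_E\tau^-<0 .
\end{equation}
The argument also applies to static fields.

\medskip
Flights are short for very negative $E$, and they ionize for large $E$. By (a) and (b) there is thus a threshold $\Eo(\tau)$ such that the flight from $(\tau,E)$ returns exactly when $E<\Eo(\tau)$, and goes directly to ionization exactly when $E>\Eo(\tau)$. Both sets are open, so $\Eo$ is continuous. Time reversal defines $\Ei$, and $\Phi$ is a diffeomorphism from $\{E<\Eo\}$ onto $\{E<\Ei\}$, with $\tau$ taken modulo $2\pi$.

The invariance of $\oint(w\,du-E\,dt)$ shows that $\Phi$ preserves $\oint E\,d\tau$. Hence $\Phi$ preserves area with zero net flux. It has a generating function $S(\tau,\tau^+)$, with $E=\partial_1S$, $E^+=-\partial_2S$ and $\partial_{12}S>0$.

\subsection{Ionization border}
\label{sec2B}

The initial ensemble is the field-free orbit of action $J$, with a uniformly distributed angle. The field is switched on in a finite time, with an arbitrary smooth envelope, and then stays on. We denote by $P_{\mathrm{ion}}$ the fraction of the ensemble that ionizes.

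We use Birkhoff's theorem in the following form~\cite{Mather,Herman}. Consider an area preserving $C^1$ twist diffeomorphism of the cylinder which preserves its ends. Let $W$ be an invariant open annulus which contains the lower end, is bounded above, and is the interior of its closure. Then $W$ is the region below a Lipschitz graph.

\begin{proposition}
\label{prop1}
There is a Lipschitz function $\Gamma<\min(\Eo,\Ei)$ such that $W=\{E<\Gamma(\tau)\}$ is invariant under $\Phi$ and has the following property. Let $U_t$ be the set of states at time $t$ whose trajectories have collisions in $W$, and let $2\pi J_c$ be its area, which does not depend on $t$. Then no state of $U_t$ ionizes, and $P_{\mathrm{ion}}>0$ for every $J>J_c$ and every switch-on.
\end{proposition}

\begin{pf}
\emph{Step 1: $\Eo-\Ei$ takes both signs.} Let $\Omega_t$ be the set of states whose current flight is finite in both directions. Let $A(t)$ be the area of $\Omega_t\cap\{y<Y\}$, with $Y$ large. Choose times $t_-<t_+$ with $\beta(t_\pm)=\beta_\pm$. From (\ref{bound}), (\ref{free}) and the time reverse of (\ref{free}),
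$$
A(t_-)\geq4\sqrt{2(Y-\beta_-)},\qquad A(t_+)\leq4\sqrt{2(Y-\beta_+)} .
$$
The same conditions show that the net flux $\int\dot y\,d\dot y$ of $\Omega_t$ through $y=Y$ is at most $(Y-\beta_+)^{-1}-(Y-\beta_-)^{-1}=O(Y^{-2})$ in absolute value.

If $\Ei\leq\Eo$ everywhere, each finite flight is followed by another one, so $\Omega$ is forward invariant. Area preservation then gives $A(t_+)\geq A(t_-)-O(Y^{-2})$. This is false for large $Y$, since the two square roots differ by a term of order $Y^{-1/2}$. Time reversal excludes $\Eo\leq\Ei$.

\emph{Step 2: construction of $W$.} Let $N$ be the interior of the set of collisions that do not lead to ionization. It contains the lower end, since there are invariant graphs at very negative energy (Ref.~\cite{Zhao1}, or the first part of the proof of Lemma~\ref{lem3}). Let $W$ be the component of $N$ which contains that end. It is the interior of its closure, it lies in $\{E<\Eo\}$, and $\Phi(W)\subset W$.

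The part of $W$ above any horizontal circle has finite area. As the net flux is zero, $\Phi(W)$ has full measure in $W$. Since $W$ is open and $\Ei$ is continuous, it follows that $W\subset\{E<\Ei\}$. The set $\Phi^{-1}(W)$ is then defined. It is open and connected, lies in $N$ and contains the lower end. Hence $\Phi(W)=W$.

A simple closed curve in $W$ bounds either a disc or a neighborhood of the lower end. This region lies in $\{E<\Eo\}$, and $\Phi$ maps it onto the region bounded by the image curve. By induction it never ionizes. Thus $W$ has no holes and is an annulus.

\emph{Step 3: $T=\tau^+-\tau$ is bounded on $W$.} Otherwise, for every $M$, there is a path in $W$ along which $T\geq M$ and $T$ grows by $4\pi$. Along this path either $\tau$ or $\tau^+$ covers a whole period. In the first case the path meets a fixed phase $\tau_*$ with $\Ei(\tau_*)<\Eo(\tau_*)$. There $E<\Ei(\tau_*)$, so Eq.~(\ref{twist}) gives $T<T(\tau_*,\Ei(\tau_*))<\infty$. This is a contradiction for large $M$. The second case is the time reverse of the first.

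The closure of $W$ therefore lies below both thresholds. By modifying $S$ for very short and very long flights, we extend $\Phi$ to the whole cylinder without changing it near the boundary of $W$~\cite{MF}. Birkhoff's theorem now provides $\Gamma$.

\emph{Step 4: the ensemble.} After the switch-on, the ensemble is a closed curve $C$. It bounds a connected open region $D$ of area $2\pi J$ which contains the lower end. Suppose that no point of $C$ ionizes.

Then no point of $D$ has a flight which never ends. Indeed, raising $p$ at fixed $x$ during such a flight would lead to a point of the evolved curve $C$, and that point would ionize by (b). Every point of $D$ therefore has future collisions, and they lie in $N$. The points whose collisions lie in $W$ form a nonempty open subset of $D$. Those whose collisions lie in other components of $N$ also form an open set. As $D$ is connected, $D\subset U_t$, and so $J\leq J_c$.

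For $J>J_c$ some point of $C$ ionizes, and with it an open arc of $C$.
\end{pf}

We call $J_c$ the \emph{ionization border}. The region $U_t$ is the confined region attached to the deeply bound states; regular islands may survive outside it. On the graph of $\Gamma$, the map and its inverse act as
\begin{equation}
\label{circle}
\rho^\pm(\tau)=\tau^\pm(\tau,\Gamma(\tau)).
\end{equation}
These are increasing, mutually inverse Lipschitz maps. Their difference quotients are thus bounded below by a positive constant.

\section{Ionization threshold}
\label{sec3}

\subsection{Comparison of flights}

For $e>E_s$, set $v_e(x)=\sqrt{2(e+1/x+fx)}$ for $x\leq b$, and $v_e(x)=v_e(b)$ for $x\geq b$. This function is $C^1$, nonincreasing and convex. To check convexity, put $Q=e+1/x+fx$, so that $v_e^3v_e''=2QQ''-Q'^2$ for $x<b$. The right-hand side increases with $e$, and for $e=E_s$ it equals
$$
x^{-4}(1-x/b)^2\left[4-(1+x/b)^2\right]\geq0 .
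$$

\begin{lemma}
\label{lem1}
Let $e>E_s$. Suppose that at some time flight 1 has $x_1>0$ and $\dot x_1>v_e(x_1)$, and that flight 2 leaves the nucleus at that time with energy less than $e$. Then flight 1 does not end before flight 2.
\end{lemma}

\begin{pf}
Consider the velocity deficit $q=v_e(x)-\dot x$. Along any flight,
\begin{equation}
\label{deficit}
\dot q=c(x)\,q+k(x)-g(t),
\end{equation}
where $c=-v_e'$ and $k=v_ev_e'+x^{-2}=\min(f,x^{-2})$. Both $c$ and $k$ are nonnegative and nonincreasing.

Just after the initial time we have $x_2<x_1$ and $q_1<0<q_2$. While $x_2\leq b$ we have $k(x_2)=f\geq g$, so $q_2$ stays positive. While also $x_2<x_1$,
\begin{eqnarray*}
\frac{d}{dt}(q_2-q_1)&=&c(x_1)(q_2-q_1)+[c(x_2)-c(x_1)]\,q_2+k(x_2)-k(x_1)\\
&\geq& c(x_1)(q_2-q_1).
\end{eqnarray*}
Thus $q_2-q_1$ is positive and nondecreasing. At a first meeting $x_1=x_2>0$, we would have $\dot x_1-\dot x_2=q_2-q_1>0$, which is impossible.

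If $x_2$ reaches $b$, then $v_e(x_1)=v_e(x_2)$ at that time, so $\dot x_1>\dot x_2$. Property (a) keeps the flights apart from then on. In all cases $x_1>x_2$ while flight 2 lasts.
\end{pf}

Without a field, a later departure at the same energy gives a later return: $\partial_\tau\tau^+=1$. At a peak and above the saddle energy, this is no longer so.

\begin{lemma}
\label{lem2}
If $\tau_0$ is a peak and $E\geq E_s$, then $\partial_\tau\tau^+(\tau_0,E)\leq0$ and $\partial_\tau\tau^-(\tau_0,E)\leq0$, whenever these collisions exist.
\end{lemma}

\begin{pf}
Let $E>E_s$, and let flight 1 start from $(\tau_0,E)$. The quantity $\dot x^2/2-1/x-fx$ starts at $E$, and its time derivative is $(g-f)\dot x$. Up to the time $\tau_0+\delta$ we have $f-g=O(\delta^2)$ and $x=O(\delta^{2/3})$. At that time the quantity is therefore $E-O(\delta^{8/3})$.

For small $\delta>0$, Lemma~\ref{lem1} applies with $e=E-\delta^2$ and gives
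$$
\tau^+(\tau_0+\delta,E-2\delta^2)\leq\tau^+(\tau_0,E).
$$
Letting $\delta\to0$ proves the first inequality. The case $E=E_s$ follows by continuity, and the second inequality by time reversal.
\end{pf}

\subsection{Bound on the border}

\begin{theorem}
\label{th1}
At every peak, $\Gamma(\tau_0)<E_s$ and $U_{\tau_0}\subset{\mathcal L}$. Moreover $J_c<J_s$. Consequently $P_{\mathrm{ion}}>0$ whenever $fJ^4\geq c_0$, for every waveform, frequency and switch-on.
\end{theorem}

\begin{pf}
Let $\kappa$ be a limit point of the difference quotients of $\Gamma$ at $\tau_0$. The lower bound on the difference quotients of the maps (\ref{circle}) gives
$$
\partial_\tau\tau^++\kappa\,\partial_E\tau^+>0,\qquad
\partial_\tau\tau^-+\kappa\,\partial_E\tau^->0
$$
at $(\tau_0,\Gamma(\tau_0))$. If $\Gamma(\tau_0)\geq E_s$, then Lemma~\ref{lem2} and Eq.~(\ref{twist}) force $\kappa>0$ in the first inequality and $\kappa<0$ in the second. Hence $\Gamma(\tau_0)<E_s$.

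Now take $(x,p)\in U_{\tau_0}$ with $x>0$. Its flight began at some $(\tau,E)\in W$ with $\tau<\tau_0$. It ends at the time
$$
\tau^+(\tau,E)<\rho^+(\tau)<\rho^+(\tau_0),
$$
that is, strictly before the flight from $(\tau_0,\Gamma(\tau_0))$. By Lemma~\ref{lem1}, $p\leq v_e(x)$ for every $e>E_s$. Time reversal gives $p\geq-v_e(x)$.

As $e$ decreases to $E_s$, $v_e(x)$ tends to $\sqrt{2/x}\,(1-x/b)$ for $x\leq b$ and to zero for $x\geq b$. Since $U_{\tau_0}$ is open, it lies in $\mathcal L$ (completed by its collision states). Finally, a collision state $(\tau_0,E)$ with $\Gamma(\tau_0)<E<E_s$ has a neighborhood in $\mathcal L$ which misses $U_{\tau_0}$. Thus $J_c<J_s$, and Proposition~\ref{prop1} gives the last statement.
\end{pf}

The proof does not require the electron to cross the saddle during one cycle. This is why no condition on the frequency appears.

\section{Residue analysis and bifurcation surface}
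\label{sec4}

We now fix the waveform and vary its amplitude: $F=fF_1$, with $\max(-F_1)=1$. At fixed $fJ^4$, the limit $f\to\infty$ is the low frequency limit $J^3\to0$.

A $2\pi$-periodic orbit with $m$ collisions per period has the residue
$$
R=\frac{2-\mathrm{tr}\,D\Phi^m}{4}.
$$
This is the residue of Ref.~\cite{HCU2}, since $\Phi^m$ and the stroboscopic map are return maps of the same orbit. The \emph{frozen action} of a collision $(\tau,E)$ is the action of the closed orbit with energy $E$ in the static field $F(\tau)$, when that orbit exists.

\subsection{Low frequency limit}

The next lemma adapts Arnold's argument for perpetual adiabatic invariance~\cite{Arnold} to the collision map.

\begin{lemma}
\label{lem3}
For each $a_0<c_0$ there are $\epsilon_0,K>0$ with the following property. If $J^3\leq\epsilon_0$ and $fJ^4\leq a_0$, then $J_c\geq J$. Moreover, every $2\pi$-periodic orbit with a collision of frozen action $J$ has $|R|\leq KJ^3$.
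\end{lemma}

\begin{pf}
Measure lengths in units of $J^2$ and times in units of $J^3$, keeping $\tau$ as the phase of the field. The field becomes $aF_1(\tau)$, with $\dot\tau=\epsilon$, where $a=fJ^4$ and $\epsilon=J^3$. Choose $I_1>1$ with $a_0I_1^4<c_0$. The frozen orbits of action $I\in[1/2,I_1]$ exist for all $\tau$ and all $a\in[0,a_0]$. Their period $T(\tau,I)$ satisfies $\partial_IT>0$, by Eq.~(\ref{twist}).

The system (\ref{LC}) is analytic in $(a,\epsilon)$, including at $\epsilon=0$. To first order, one flight changes $\tau$ by $\epsilon T$ and $E$ by $\epsilon Ta\dot F_1\langle x\rangle$, where $\langle x\rangle$ is the time average over the frozen orbit. Since $\partial_\tau E=a\dot F_1\langle x\rangle$ at fixed $I$, the action changes only at second order. Define
$$
\nu(I)=\frac1{2\pi}\int_0^{2\pi}\frac{d\tau}{T(\tau,I)},\qquad
\psi=\frac1{\nu(I)}\int_0^\tau\frac{d\tau'}{T(\tau',I)} .
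$$
In these variables $\Phi$ reads
\begin{equation}
\label{normal}
\psi^+=\psi+\epsilon/\nu(I)+O(\epsilon^2),\qquad I^+=I+O(\epsilon^2).
\end{equation}
The remainders are $O(\epsilon^2)$ in every $C^r$ norm, uniformly in $a$, and $(1/\nu)'>0$. Zero flux implies that every closed curve around the cylinder meets its image. Moser's small twist theorem~\cite{Moser} states that, for small $\epsilon$, such a map has invariant graphs in any prescribed subinterval of $I$. We take one in $(1+I_1)/2<I<I_1$. The region below it is invariant and does not ionize.

All states on the frozen orbit $I=1$ at time $\tau_0$ have their next collision at $I=1+O(\epsilon)$, below this graph. Step 4 of Proposition~\ref{prop1}, applied to that curve, gives $J_c\geq J$.

By Eq.~(\ref{normal}), a periodic orbit through $I=1$ has $O(1/\epsilon)$ collisions per period and stays in $I=1+O(\epsilon)$. Each factor of its monodromy matrix is an upper triangular shear of size $O(\epsilon)$, plus an error $O(\epsilon^2)$. The product is a shear plus $O(\epsilon)$, so its trace is $2+O(\epsilon)$.
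\end{pf}

\begin{theorem}
\label{th2}
For every waveform, $fJ_c^4\to c_0$ as $f\to\infty$. Moreover, fix $L>1$. The states at time $\tau_0$ which lie outside $U_{\tau_0}$ and keep $x\leq Lb$ during the following period have area $o(J_s)$.
\end{theorem}

\begin{pf}
Lemma~\ref{lem3} with $J=(a_0/f)^{1/4}$ gives $\liminf fJ_c^4\geq a_0$ for every $a_0<c_0$. Theorem~\ref{th1} gives $fJ_c^4<c_0$. This proves the first claim, and shows that ${\mathcal L}\setminus U_{\tau_0}$ has area $o(J_s)$.

Now rescale with $J=J_s$. On bounded time intervals the motion converges to that in the static peak field. In that field, almost every state outside $\mathcal L$ passes $x=Lb$ in a finite time, so it does so too for large $f$. States of large Kepler energy $p^2/2-1/x$ pass $Lb$ after at most one collision, uniformly in $f$. The remaining states with $x\leq Lb$ fill a fixed set of finite area. Dominated convergence completes the proof.
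\end{pf}

The constant in Eq.~(\ref{main}) therefore cannot be lowered for any waveform. At low frequency, all states but a vanishing relative area are either confined forever or carried far beyond the saddle within one cycle.

\subsection{Bifurcation surface}

\begin{theorem}
\label{th3}
(i) For every waveform and every $\delta>0$ there is $\epsilon_0>0$ with the following property. If a $2\pi$-periodic orbit with $R\geq1$ has a collision of frozen action $J$, with $J^3\leq\epsilon_0$, then $P_{\mathrm{ion}}>0$ for all initial actions above $(1+\delta)J$.

(ii) Suppose that $F_1$ is even about a peak $\tau_0$, and let $m\geq3$. From the Kepler orbit $J=m^{-1/3}$ at $f=0$ there issues a connected family of $2\pi$-periodic orbits with $m$ collisions per period, one of them at $\tau_0$. This family contains an orbit with $R=1$, at an amplitude $f_m$, whose frozen action $J_m$ at $\tau_0$ satisfies $f_mJ_m^4<c_0$.

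(iii) As $m\to\infty$, these bifurcations converge to the ionization border:
$$
f_m\to\infty,\qquad f_mJ_m^4\to c_0,\qquad J_m/J_c(f_m)\to1 .
$$
\end{theorem}

\begin{pf}
(i) Apply Lemma~\ref{lem3} with $a_0=c_0(1+\delta)^{-4}$, and reduce $\epsilon_0$ so that $K\epsilon_0<1$. Then $R\geq1$ requires $fJ^4>a_0$, that is, $(1+\delta)J>J_s$. Theorem~\ref{th1} applies.

(ii) \emph{Construction of the family.} Start from the collision $(\tau_0,E)$, and write $w=r\cos\vartheta$, $u=r\sin\vartheta$, with $\vartheta=0$ initially. The angle $\vartheta$ crosses a multiple of $\pi$, always upwards, at each collision. Let $\Theta(E,f)$ be its value at time $\tau_0+\pi$. This is a continuous function.

If $\Theta=m\pi/2$, the state at $\tau_0+\pi$ is a collision or has $p=0$. The trajectory is then even about both $\tau_0$ and $\tau_0+\pi$. It is thus $2\pi$-periodic, with $m$ collisions per period.

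For $f$ in a bounded interval $[0,f_*]$, we have $\Theta>m\pi/2$ when $E$ is very negative and $\Theta<\pi$ when $E$ is large. The level set $\Theta=m\pi/2$ therefore contains a compact connected set joining $f=0$ to $f=f_*$. At $f=0$ it reduces to the stated Kepler orbit.

We claim that, for large $f_*$, its points at $f=f_*$ have $E\geq E_s$. By analyticity there are $0<\ell<\pi/2$ and $\gamma>0$, independent of $f$, such that $g$ decreases on $[\tau_0,\tau_0+2\ell]$ and $g\leq(1-\gamma)f$ on $[\tau_0+\ell,\tau_0+2\ell]$. Suppose that $E<E_s$. The quantity $G=H+1/b+gb$ starts at $E-E_s<0$, and
$$
\dot G=\dot g\,(b-x)\leq0\qquad\mbox{while }x\leq b .
$$
At $x=b$ we would have $G=p^2/2\geq0$. Hence $x<b$ up to the time $\tau_0+2\ell$. On $[\tau_0+\ell,\tau_0+2\ell]$ it follows that $\ddot x\leq-\gamma f$, so collision-free intervals last at most $\sqrt{8b/(\gamma f)}$. For large $f$ there are more than $m$ collisions in this interval, which proves the claim.

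\emph{The bifurcation.} We use the relation between residues and the Hessian of the action~\cite{MM}. For an orbit with collision times $\tau_j$, put $\mu_j=\partial_{12}S(\tau_j,\tau_{j+1})>0$ and
$$
\alpha_j=\partial_{22}S(\tau_{j-1},\tau_j)+\partial_{11}S(\tau_j,\tau_{j+1})
=-\mu_{j-1}\,\partial_\tau\tau^--\mu_j\,\partial_\tau\tau^+ ,
$$
where the last derivatives are taken at the $j$th collision. The linearized motion is $\mu_{j-1}\xi_{j-1}+\alpha_j\xi_j+\mu_j\xi_{j+1}=0$. Hence $R=1$ exactly when the quadratic form
$$
{\mathcal Q}(\xi)=\sum_{j=0}^{m-1}\left(\alpha_j\xi_j^2+2\mu_j\xi_j\xi_{j+1}\right),\qquad \xi_m=-\xi_0,
$$
is degenerate. Let $\Lambda$ be its largest eigenvalue.

At $f=0$ we have ${\mathcal Q}=-\mu_0\sum(\xi_{j+1}-\xi_j)^2$, so $\Lambda<0$. If $f>0$ and $E\geq E_s$, Lemma~\ref{lem2} gives $\alpha_0\geq0$. The vector $(1,\zeta,0,\dots,0)$ with small $\zeta>0$ then has
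$$
{\mathcal Q}=\alpha_0+2\mu_0\zeta+\alpha_1\zeta^2>0,
$$
so $\Lambda>0$. By connectedness, $\Lambda=0$ somewhere on the family. At that point $R=1$ and $E<E_s$. The frozen action $J_m$ thus exists and is less than $J_s$.

(iii) If $J_m$ stayed away from zero along a subsequence, then $f_m$ and the collision energy would be bounded along it. The function $\Theta$ would be bounded too, contrary to $\Theta=m\pi/2$. Thus $J_m\to0$. Since $R=1$, Lemma~\ref{lem3} gives $\liminf f_mJ_m^4\geq c_0$. With (ii), this yields $f_mJ_m^4\to c_0$ and $f_m\to\infty$. The last limit follows from Theorem~\ref{th2}.
\end{pf}

Theorem~\ref{th3} establishes the mechanism proposed in Refs.~\cite{HCU1,HCU2} in the limit of many collisions per period, and it identifies the limiting position of the bifurcations. The orbits studied there, near $J=0.495$, have $m\approx J^{-3}\approx8$.

\section{3:1 and 3:2 mode lockings}
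\label{sec5}

For $n=51$, the state considered in Ref.~\cite{HCU2}, the atomic unit of field $5.1422\times10^9\mbox{ Vcm}^{-1}$ gives $c_0/n^4\approx98.65\mbox{ Vcm}^{-1}$.

\subsection{3:1 mode locking}

For $\phi=\pi/3$ the minima of the two modes coincide, and $f=F_l+F_h$. For $\phi=0$ we have $g=F_l\cos\sigma-F_h\cos3\sigma$, with $\sigma=t+\pi/2$. This is an increasing function of $\cos\sigma$ when $F_l\geq9F_h$, and then $f=F_l-F_h$. Both fields, as well as the single-frequency field, are even about their peak. All of Theorem~\ref{th3} therefore applies to them.

\begin{table}
\caption{\label{tab1}Threshold values of $F_l$ (in $\mbox{Vcm}^{-1}$) for the 3:1 mode locking with $F_h=6\mbox{ Vcm}^{-1}$, and for a single frequency. The first two rows are quoted from Ref.~\cite{HCU2}. The last row is the proved upper bound (\ref{main}) for $n=51$, rounded upwards.}
\begin{indented}
\item[]\begin{tabular}{l|ccc}
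\br
 & $\phi=0$ & $\phi=\pi/3$ & $F_h=0$\\
\mr
experiment~\cite{Sirko} & 107 & 85 & 96\\
numerical surface $R=1$~\cite{HCU2} & 109.6 & 81.4 & 94.8\\
Theorem~\ref{th1} & 104.7 & 92.7 & 98.7\\
\br
\end{tabular}
\end{indented}
\end{table}

Table~\ref{tab1} shows that the bound, which has no adjustable parameter, lies within 10\% of the three measured values. Measured thresholds involve a finite pulse and a finite signal, so they may exceed it.

For $\phi=0$ the bound is \emph{below} the numerical bifurcation value. In the model (\ref{H}), the state $n=51$ ionizes with positive probability throughout $104.7\leq F_l<109.6\mbox{ Vcm}^{-1}$. At finite frequency, the bifurcation of the orbit followed in Ref.~\cite{HCU2} is thus not necessary for ionization.

\subsection{3:2 mode locking}

For $\phi=\pi/2$, both modes are minimal at $t=\pi/2$, so $f=F_h+F_l$. For $\phi=\pi/6$, both are maximal at $t=\pi/6$ but their minima never coincide, so $f<F_h+F_l$. The two fields have the same value of $\max|F|$. By Theorem~\ref{th2}, they nevertheless have different ionization borders at low frequency. This proves, in that limit, that the model has a directional asymmetry of the kind reported in Ref.~\cite{HCU2}.

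\section{Generalization to $h$:$l$ mode locking}
\label{sec6}

\subsection{Window of ionizing phases}

Let $f_s=c_0/J^4$. If $f_s\leq|F_h-F_l|$, then $f\geq f_s$ for every phase, and no choice of $\phi$ can prevent ionization. In the intermediate range, the phases covered by Theorem~\ref{th1} form explicit windows.

\begin{proposition}
\label{prop2}
Let $|F_h-F_l|<f_s<F_h+F_l$, and define
\begin{eqnarray*}
z&=&\frac{\sqrt{h^2l^2f_s^2+(h^2-l^2)(h^2F_h^2-l^2F_l^2)}-l^2f_s}{h^2-l^2},\\
\chi_c&=&l\arccos\frac{z}{F_h}+h\arccos\frac{f_s-z}{F_l}.
\end{eqnarray*}
Then $f\geq f_s$ if and only if, for some integer $j$,
\begin{equation}
\label{window}
\left|h\phi+(h-l)\pi/2-2\pi j\right|\leq\chi_c .
\end{equation}
In particular, $P_{\mathrm{ion}}>0$ for all these phases.
\end{proposition}

\begin{pf}
Put $A=ht+\pi/2$ and $B=lt+\phi+\pi/2$, so that $g=F_h\cos A+F_l\cos B$. Since $h$ and $l$ are coprime, $(A,B)$ runs over the whole curve $hB-lA\equiv h\phi+(h-l)\pi/2$ of the torus.

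The set $\{g\geq f_s\}$ in the square $[-\pi,\pi]^2$ is connected, avoids the sides of the square, and is symmetric in both $A$ and $B$. Its image under $hB-lA$ is therefore an interval $[-\chi_c,\chi_c]$. Here $\chi_c$ is the maximum of $lA+hB$ on the arc $g=f_s$, $A,B\geq0$.

Parametrize this arc by $z=F_h\cos A\in[f_s-F_l,F_h]$. The derivative of $lA+hB$ is $h/(F_l\sin B)-l/(F_h\sin A)$. It has the sign of
$$
h^2(F_h^2-z^2)-l^2\left[F_l^2-(f_s-z)^2\right].
$$
This concave quadratic is positive at the left end of the interval and negative at the right end. The maximum is thus attained at its larger root, which is the stated value of $z$.
\end{pf}

The windows repeat with period $2\pi/h$ and have half-width $\chi_c/h$. They are centered at $\phi=\pi/3$ for 3:1, at $\pi/2$ for 3:2, at $3\pi/4$ for 2:1 and at $0$ for 5:1. The 3:1 center is that of the plateau discussed in Refs.~\cite{KZS,HCU2}.

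\subsection{Comparison with the maximum field rule}

The maximum field rule, as stated in Ref.~\cite{HCU2}, takes $P_{\mathrm{ion}}$ to be a fitted linear function of $\max|F|$. Our results single out the part of this rule that is exact. The relevant quantity is the one-sided maximum $f$. The condition $fn^4\geq c_0$ is sufficient for ionization at every frequency. In the low frequency limit it gives the exact border, and it agrees with the bifurcation criterion in the sense of Theorem~\ref{th3}.

Some questions remain open. Theorem~\ref{th1} gives neither the value of $P_{\mathrm{ion}}$ nor the pulse duration needed. At finite frequency it is only a sufficient condition, and the Kepler map suggests a much lower threshold for $\omega n^3\gg1$~\cite{Casati}. In particular, Cases $(I)$ and $(II)$ of Ref.~\cite{HCU2} have $F_h+F_l=77.4$ and $58.5\mbox{ Vcm}^{-1}$, which are below the bound. The ionization curves reported for them are not derived here. Finally, we have proved the existence of the bifurcations only for fields that are even about a peak, whereas Theorems~\ref{th1}, \ref{th2} and \ref{th3}(i) hold for all phases.

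\end{document}
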